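\documentclass[12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\thk}{\operatorname{th}}

\begin{document}

\title[Marked polytopes by counting corners]{Marked polytopes of one-relator groups\\ by counting corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Friedl and Tillmann, going back to Brown, that the marked polytope of a nice two-generator one-relator presentation determines the Bieri--Neumann--Strebel invariant. The proof counts corners in a van Kampen diagram and assumes nothing from the theory of one-relator groups. As a supplement we give short proofs that the polytope is a group invariant and that its thickness computes splitting complexity.
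\end{abstract}
\maketitle

\section{Summary of results}

Let $\pi=\langle x,y\,|\,r\rangle$ present a group $G$. Friedl and Tillmann \cite{FT15} call $\pi$ \emph{nice} if $r$ is non-empty and cyclically reduced and $b_1(G)=2$. Then $x,y$ is a basis of $H_1(G;\R)=\R^2$, both letters occur in $r$, and $r$ spells a closed walk in $\Z^2$. Let $\NN$ be the convex hull of the walk, and mark those of its vertices which the closed walk visits exactly once. The \emph{marked polytope} $\MM_\pi$ is defined by the Minkowski sum
\begin{equation}\label{eq:def}
\MM_\pi+\XX+\YY=\NN,\qquad \XX=[0,1]\times\{0\},\quad \YY=\{0\}\times[0,1],
\end{equation}
together with the rule that a vertex of $\NN$ is marked exactly when its summand in $\MM_\pi$ is marked. A class $\phi\in H^1(G;\R)$ \emph{pairs maximally} with a vertex if that vertex is the only point of the polytope at which $\phi$ is maximal.

We use the Cayley graph description of the Bieri--Neumann--Strebel invariant $\Sigma(G)$. Let $\Gamma$ be the graph with vertex set $G$ and an edge $g\to ga$ for each $g\in G$ and $a\in\{x,y\}$. A non-zero homomorphism $\phi\colon G\to\R$ represents an element of $\Sigma(G)$ if the subgraph $\Gamma_{\le0}$ spanned by $\{g\,|\,\phi(g)\le0\}$ is connected. This is the sign convention of \cite{BNS87,FT15}; the invariant of \cite{BR88,St12} is the antipodal set.

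Our purpose is to give an elementary proof of the main theorem of \cite{FT15}.

\begin{theorem}\label{thm:main}
Let $\pi$ be a nice presentation of $G$ and let $\phi\in H^1(G;\R)$ be non-zero. Then $[\phi]\in\Sigma(G)$ if and only if $\phi$ pairs maximally with a marked vertex of $\MM_\pi$.
\end{theorem}

This is a geometric form of Brown's criterion \cite[Section~4]{Br87}; see also \cite[Theorem~7.3]{BR88}. The classical proof, for which see also \cite{DT06,St12}, treats integral characters by rewriting the relator and applying Magnus's theory of one-relator groups, and then passes to real characters. The proof in \cite{FT15} combines Sikorav's theorem on Novikov homology, Brodskii's theorem on local indicability, Higman's theorem on units and Weinbaum's theorem on subwords, with a separate argument for torsion. Generalizations by Novikov methods appear in \cite{Ki20,FL26}.

The proof below quotes only van Kampen's lemma and Euler's formula. In particular it does not assume the Freiheitssatz. It makes no change of generators, and one count covers rational and irrational characters, with or without torsion. The marking records whether $r$ has a single highest $x$-edge. If $[\phi]\in\Sigma(G)$, then some relation of $G$ has a single highest $x$-edge. The count shows that if $r$ has two, then so does every relation.

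The tools have a history. Lemma~\ref{lem:stack} is the existence of stackings, due to Louder and Wilton \cite{LW17}, and we prove it by a condensed form of their tower argument. The count is of the kind used by Sieradski \cite{Si83} and Duncan--Howie \cite{DH91}. The principle that extreme edges of a diagram reach its boundary goes back to Lyndon \cite{Ly72}. Close relatives of Proposition~\ref{prop:max} are the derivation of the Freiheitssatz from stackings in \cite[Section~5.2]{LW22} and the work on bislim complexes in \cite{HW16,GW18}. Our contribution is to run the count on the highest faces for a real character, which yields Theorem~\ref{thm:main} directly.

We also give short proofs of the two further theorems of \cite{FT15}. For an epimorphism $\phi\colon G\to\Z$, consider the HNN decompositions
\begin{equation}\label{eq:hnn}
G=\langle A,z\,|\,zbz^{-1}=\mu(b)\text{ for }b\in B\rangle,\qquad \phi(A)=0,\quad\phi(z)=1,
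\end{equation}
with $A$ and $B$ finitely generated. Let $c(G,\phi)$ be the least rank of such a group $B$. The \emph{thickness} $\thk(\PP,\phi)$ of a polytope $\PP$ is the length of the interval $\phi(\PP)$.

\begin{theorem}\label{thm:inv}
Any two nice presentations of $G$ give the same marked polytope in $H_1(G;\R)$, up to translation.
\end{theorem}

\begin{theorem}\label{thm:split}
If $\pi$ is a nice presentation of $G$, then $c(G,\phi)=\thk(\MM_\pi,\phi)+1$ for every epimorphism $\phi\colon G\to\Z$.
\end{theorem}

Friedl and Tillmann proved these for residually torsion-free elementary amenable groups. Henneke and Kielak \cite{HK20} proved Theorem~\ref{thm:inv} in general, and Theorem~\ref{thm:split} for torsion-free groups. Like them we use a skew field, but we need no Reidemeister torsion, determinants or $K$-theory.

Sections~\ref{sec:heights}--\ref{sec:main} contain the whole proof of Theorem~\ref{thm:main}. The supplementary theorems are proved in Section~\ref{sec:supp}.

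\subsection*{Convention}
Throughout, $\pi=\langle x,y\,|\,r\rangle$ is a nice presentation of $G$, and $r=s^m$ with $m\ge1$ and $s$ not a proper power. Edges of graphs are oriented and labelled by $x$ or $y$. For a word $w$, we write $C_w$ for the circle subdivided and labelled so as to read $w$. We put $S=C_s$.

\section{The marking in terms of heights}\label{sec:heights}

Fix a homomorphism $\phi\colon G\to\R$. Consider a connected graph in which $\phi$ vanishes on the label of every closed path. Its vertices have \emph{heights}, defined up to a common constant, which increase by $\phi(a)$ along each edge labelled $a$. In $\Gamma$ we take the height of $g$ to be $\phi(g)$. The height of an edge is the larger of the heights of its ends. An $x$-edge is \emph{top} if no $x$-edge of the graph is higher. For a word $w$ with $\phi(w)=0$, put
\[
\nu(w)=\text{the number of top $x$-edges of }C_w.
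\]

\begin{lemma}\label{lem:mark}
Suppose $\phi(y)\ne0$. Then $\phi$ pairs maximally with a marked vertex of $\MM_\pi$ if and only if $\nu(r)=1$.
\end{lemma}

\begin{proof}
Write $\PP^\phi$ for the face of a polytope $\PP$ on which $\phi$ is maximal. By \eqref{eq:def} we have $\NN^\phi=\MM_\pi^\phi+(\XX+\YY)^\phi$. As $r$ is cyclically reduced, the height is strictly monotone along two consecutive $y$-edges. So every highest vertex of $C_r$ lies on an $x$-edge, and the top $x$-edges are those which contain a highest vertex.

If $\phi(x)\ne0$, then by the same reasoning each highest vertex lies on just one $x$-edge, and $\nu(r)$ is the number of highest vertices. This number is $1$ exactly when $\NN^\phi$ is a marked vertex. Since $(\XX+\YY)^\phi$ is a point, this means that $\MM_\pi^\phi$ is a marked vertex.

If $\phi(x)=0$, then the highest vertices are the ends of the top $x$-edges. So $\nu(r)=1$ exactly when there are just two highest vertices, that is, when $\NN^\phi$ is a unit segment with both ends marked. Since $(\XX+\YY)^\phi$ is a unit segment, this again means that $\MM_\pi^\phi$ is a marked vertex.
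\end{proof}

\section{A maximum principle for relations}\label{sec:max}

\subsection{Ordering the vertices of the relator}

\begin{lemma}[Louder--Wilton]\label{lem:stack}
There is an injective real function $f$ on the vertices of $S$ such that, for any two edges $p\to p'$ and $q\to q'$ with the same label,
\begin{equation}\label{eq:sign}
\operatorname{sign}\bigl(f(p)-f(q)\bigr)=\operatorname{sign}\bigl(f(p')-f(q')\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Constant functions satisfy \eqref{eq:sign}, with $\operatorname{sign}0=0$. Among all solutions choose an $f$ with as many values as possible. Identify vertices of $S$ which have the same value, and edges which have the same label and whose initial vertices have the same value. By \eqref{eq:sign} this defines a labelled graph $\Theta$. The quotient map $S\to\Theta$ is locally injective, because $s$ is cyclically reduced.

Suppose $b_1(\Theta)\ge2$. Then some real $1$-cocycle on $\Theta$ is not a coboundary but sums to zero around $S$. Integrating it along $S$ gives a function $h$ on the vertices of $S$ which does not descend to $\Theta$. So $f+\epsilon h$ has more values than $f$ for small $\epsilon>0$. It also satisfies \eqref{eq:sign}. Indeed, if $f(p)\ne f(q)$, then neither sign changes. If $f(p)=f(q)$, then the two edges have the same image in $\Theta$, so $h(p)-h(q)=h(p')-h(q')$. This contradicts the choice of $f$.

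Thus $b_1(\Theta)\le1$. As $\Theta$ is connected and has no vertex of valence one, it is a circle covered by $S$. The degree is one because $s$ is not a proper power. Hence $f$ is injective.
\end{proof}

\subsection{Counting corners}

Let $w$ be a non-empty cyclically reduced word which is trivial in $G$. Van Kampen's lemma \cite[Sections~V.1--V.2]{LS77} provides a finite, connected, simply connected, labelled $2$-complex $D$ in the plane whose boundary path reads $w$ and whose faces read $r^{\pm1}$. We may take $D$ to be \emph{reduced}: the faces on the two sides of an edge are never mirror images across that edge.

The boundary polygon of each face covers $S$ with degree $m$, preserving labels and orientations. This assigns to each corner of the face a vertex of $S$, and to each side an edge of $S$, which we call its \emph{type}. Since $D$ is reduced, the two sides of an interior edge have different types.

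\begin{proposition}\label{prop:max}
If $\nu(r)\ge2$, then $\nu(w)\ge2$ for every non-empty cyclically reduced word $w$ which is trivial in $G$.
\end{proposition}

\begin{proof}
Take $D$ as above. It has a face, and hence an $x$-edge. It suffices to show that the boundary path runs over top $x$-edges of $D$ at least twice. It runs twice over any edge which lies on no face. So we may assume that each top $x$-edge lies on a face, and we call these faces \emph{top faces}.

Let $T$ be the set of top $x$-edges of $S$, so that $\nu(r)=m|T|$. On each face, heights in $D$ and in $S$ agree up to a constant. Hence a side of a top face lies on a top $x$-edge of $D$ exactly when its type is in $T$. If such a side is not on $\partial D$, then the opposite side also belongs to a top face and has its type in $T$.

Take $f$ from Lemma~\ref{lem:stack}. Distinct $x$-edges of $S$ have distinct initial vertices, and we order these edges by the value of $f$ there. Let $e$ be the least element of $T$.

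\begin{claim}
Some top face has all of its $m$ sides of type $e$ on $\partial D$.
\end{claim}

Suppose not. Take the union of the closed top faces and fill in the bounded components of its complement. The result $E$ is a subcomplex of $D$, because $D$ is simply connected. Every edge of $E$ lies on a face of $E$, and only top faces have sides on $\partial E$. Let $E$ have $n_0$ vertices, $n_1$ edges and $n_2$ faces. Its complement in the plane is connected, so Euler's formula gives
\begin{equation}\label{eq:euler}
n_0-n_1+n_2\ge1.
\end{equation}

The edges of $E$ cut small discs about its vertices into $2n_1$ corners in all. Give a corner inside a face of $E$ the value of $f$ at the corresponding vertex of $S$, and give every other corner the value $-\infty$. Across each edge draw an arrow from the side with smaller corner values to the side with larger ones. The comparison is strict and gives the same answer at both ends of the edge. This is clear on $\partial E$, and elsewhere it follows from Lemma~\ref{lem:stack} since the two sides have different types. Call a corner \emph{mixed} if one of its two arrows enters it and the other leaves it.

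\emph{Each vertex has at least two corners which are not mixed.} Take one of largest value and one of smallest value.

\emph{Each face has at least two mixed corners.} It is enough to find one arrow entering the face and one leaving it. An arrow enters across any side whose type is the greatest $x$-edge of $S$. A top face has, by assumption, a side of type $e$ not on $\partial D$. The opposite side belongs to a top face and has type in $T\setminus\{e\}$, so here the arrow leaves. Any other face has no side on $\partial E$, so an arrow leaves across any side whose type is the least $x$-edge of $S$.

Therefore $2n_1\ge2n_0+2n_2$. This contradicts \eqref{eq:euler}, and the claim holds.

If $m\ge2$, the claim gives two top $x$-edges on $\partial D$. If $m=1$, then $|T|\ge2$. Applying the claim to both $f$ and $-f$ gives two sides of top faces on $\partial D$, whose types are the least and the greatest element of $T$. They lie on two different top $x$-edges.
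\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

Exchanging $x$ and $y$ if necessary, we assume $\phi(y)\ne0$. By Lemma~\ref{lem:mark} we must show that $\Gamma_{\le0}$ is connected if and only if $\nu(r)=1$.

Suppose $\nu(r)=1$. We use the standard argument of pushing paths across the relator. Choose $\delta>0$ such that all other $x$-edges of $C_r$ are at least $\delta$ below the top one. Any $x$-edge of $\Gamma$ is the image of this top edge under a label-preserving map $C_r\to\Gamma$. The rest of the circle then joins its ends using only $x$-edges which are at least $\delta$ lower. By repeating such replacements, we can join any two vertices of $\Gamma_{\le0}$ by a path whose $x$-edges all lie in $\Gamma_{\le0}$. After backtracks are removed, the rest of the path consists of segments which read powers of $y$ and have their ends in $\Gamma_{\le0}$. As $\phi$ is monotone along each segment, the whole path lies in $\Gamma_{\le0}$.

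Conversely, suppose $\Gamma_{\le0}$ is connected. By translation, the subgraph spanned by $\{\phi\le\phi(g)\}$ is connected for each $g\in G$. Choose $z\in\{y,y^{-1}\}$ with $\phi(z)<0$. Then $xz$ is joined to $z$ by a path, reading a word $u$, on which
\[
\phi\le\max\{\phi(xz),\phi(z)\}<\max\{\phi(x),0\}.
\]
The right-hand side is the height of the edge $1\to x$. So the word $w=xzuz^{-1}$ is trivial in $G$ and has $\nu(w)=1$. Cyclic reduction cancels $x$-edges only in pairs of equal height, so it preserves both properties. Proposition~\ref{prop:max} now gives $\nu(r)=1$. \qed

\section{The proofs of Theorems~\ref{thm:inv} and~\ref{thm:split}}\label{sec:supp}

\subsection{The Fox derivative over a skew field}

Put $\overline G=\langle x,y\,|\,s\rangle$. In this section only, we quote three classical facts.
\begin{enumerate}
\item The group $\overline G$ is torsion-free \cite[Theorem~IV.5.2]{LS77}.
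\item No proper non-empty subword of $s$ is trivial in $\overline G$ \cite{We72}.
\item The group ring $\Z[\overline G]$ embeds in a skew field $K$ \cite{LL78}.
\end{enumerate}
By (1), $\overline G$ is the largest torsion-free quotient of $G$. So $K$ and the homomorphism $G\to K^\times$, $g\mapsto\bar g$, can be fixed independently of $\pi$. Modules are left modules, and dimensions are taken over $K$.

The Fox derivative $r_x$ has image $m\,s_x$ in $\Z[\overline G]$. The sum $s_x$ has one term $\pm g$ for each $x$-edge of $S$, where $g$ is the prefix of $s$ ending at the initial vertex of that edge. By (2) these elements are distinct, so \emph{no non-empty subsum vanishes in $K$}.

The images of these elements in $\Z^2$ are the left ends of the horizontal steps of the walk. Let $\QQ$ be their convex hull. Every vertex of $\NN$ is an end of a horizontal step, since a point between two vertical steps is the midpoint of its neighbours. Thus $\QQ+\XX=\NN$. Cancelling $\XX$ in \eqref{eq:def} and ignoring markings, we get
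\begin{equation}\label{eq:Q}
\QQ=\MM_\pi+\YY.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:inv}}

For an epimorphism $\phi\colon G\to\Z$, let $\lambda(\phi)$ be the lattice length of the face $\MM_\pi^\phi$. These numbers give the edge vectors of $\MM_\pi$, so they determine it up to translation. The marking is then determined by $\Sigma(G)$, by Theorem~\ref{thm:main}. It remains to show that $\lambda(\phi)$ does not depend on $\pi$.

Extend $\phi$ to a basis $\phi,\psi$ of $H^1(G;\Z)$. With central variables $u$ and $t$, put
\[
\Lambda=K[u^{\pm1}],\qquad O=\Lambda[[t^{-1}]],\qquad R=\Lambda((t^{-1})).
\]
Map $\Z[G]$ to $R$ by $g\mapsto\bar g\,u^{\psi(g)}t^{\phi(g)}$. The $R$-module $M=H_1(G;R)$ is independent of $\pi$. We compute it in the manner of \cite[Section~4]{FT15}, as the middle homology of
\[
R\xrightarrow{\ (r_x,\;r_y)\ }R^2\xrightarrow{\ (x-1,\;y-1)^{T}\ }R.
\]
We may assume $\phi(y)\ne0$. Then $y-1$ is a unit of $R$, so the cycles project isomorphically to the first coordinate, and $M\cong R/Rr_x$.

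Write $r_x=t^kp$, where $p\in O$ has constant term $p_0\ne0$. The exponents of $u$ in $p_0$ span an interval whose length is the lattice length of $\QQ^\phi$. This is $\lambda(\phi)$ by \eqref{eq:Q}, as $\YY^\phi$ is a point. Since $\Lambda$ is a domain, $O\cap Rp=Op$. Hence $L=O/Op$ is a cyclic $O$-submodule of $M$ with
\[
M=\bigcup_n t^nL,\qquad \dim L/t^{-1}L=\dim\Lambda/\Lambda p_0=\lambda(\phi).
\]

A second presentation gives a second such submodule $L'$ and a number $\lambda'(\phi)$. We compare them by the usual argument for lattices. Both are cyclic, so after multiplying $L'$ by a power of $t$ we have $t^{-n}L\subset L'\subset L$ for some $n$. Then $d=\dim L/L'$ is finite. Computing $\dim L/t^{-1}L'$ through $t^{-1}L$ and through $L'$ gives $\lambda(\phi)+d=d+\lambda'(\phi)$. \qed

\subsection{Proof of Theorem~\ref{thm:split}}

We follow the strategy of \cite{FT15,HK20}, whose lower bound derives from Harvey's degree estimate \cite{Ha05}. By the Euclidean algorithm we can change the basis of the free group so that $\phi(x)=0$ and $\phi(y)=1$. After cyclic reduction the presentation is still nice, and by Theorem~\ref{thm:inv} the thickness is unchanged. Let $\phi(\QQ)=[i_0,i_1]$ and $k=i_1-i_0$. By \eqref{eq:Q} we have $k=\thk(\MM_\pi,\phi)+1$.

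For the upper bound, rewrite $r$ as a cyclically reduced word in $x_i=y^ixy^{-i}$, $i_0\le i\le i_1$. It involves both $x_{i_0}$ and $x_{i_1}$. The Freiheitssatz \cite[Theorem~IV.5.1]{LS77} says that generators which omit a letter of a cyclically reduced relator are a basis of a free subgroup. So $G$ is an HNN extension of $\langle x_{i_0},\dots,x_{i_1}\,|\,r\rangle$ in which $y$ conjugates the free group on $x_{i_0},\dots,x_{i_1-1}$ to the free group on $x_{i_0+1},\dots,x_{i_1}$. Thus $c(G,\phi)\le k$.

For the lower bound, now let $R=K[t^{\pm1}]$, and map $\Z[G]$ to $R$ by $g\mapsto\bar g\,t^{\phi(g)}$. Let $W=R\otimes_{\Z[G]}I_G$, where $I_G$ is the augmentation ideal, and write $dg=1\otimes(g-1)$. The map $W\to R$, $dg\mapsto g-1$, has kernel $H_1(G;R)$ and cokernel $H_0(G;R)$. If $\phi(g)=1$, it is injective on $R\,dg$, and we obtain an exact sequence
\[
0\to H_1(G;R)\to W/R\,dg\to R/R(g-1)\to H_0(G;R)\to0.
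\]
Since $\dim R/R(g-1)=1$, the dimension of $W/R\,dg$ is the same for all such $g$. For $g=y$ this module is $R/Rr_x$, which has dimension $k$.

Take any decomposition \eqref{eq:hnn}, and let $b_1,\dots,b_c$ generate $B$. The vector space $V=K\otimes_{\Z[A]}I_A$ has a finite dimension $n$. By Fox calculus, $W/R\,dz$ is the quotient of $R\otimes_KV\cong R^n$ by the $c$ relations
\[
\rho_i=d\mu(b_i)-\bar z\,t\,db_i\in V\oplus tV.
\]
The quotient has finite dimension $k$, so it is a torsion module over the principal ideal domain $R$. Hence $n$ of the relations, say $\rho_1,\dots,\rho_n$, are independent over $R$. In particular $n\le c$. The space $\bigoplus_{|j|\le N}t^jV$ has dimension $(2N+1)n$ and contains the $2Nn$ independent relations $t^j\rho_i$ with $-N\le j<N$ and $i\le n$. Its image in $W/R\,dz$ therefore has dimension at most $n$. Letting $N$ grow gives $k\le n\le c$. \qed

\section{Conclusion and a question}

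The hypothesis $b_1(G)=2$ served only to define $\MM_\pi$. Sections~\ref{sec:max} and~\ref{sec:main} show, for any cyclically reduced $r$ involving $x$ and any $\phi$ with $\phi(y)\ne0$, that $[\phi]\in\Sigma(G)$ if and only if $\nu(r)=1$. The supplementary theorems, in contrast, still rely on the embedding theorem of Lewin and Lewin.

\begin{question}
Can Theorems~\ref{thm:inv} and~\ref{thm:split} also be proved by counting in diagrams, without a skew field?
\end{question}

\end{document}
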